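\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ud}{\overline d}
\newcommand{\ld}{\underline d}
\newcommand{\dd}{\,\mathrm d}

\title[Exact density results for Sudler products]{Exact density results for the value distribution of Sudler products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P_N(\al)=\prod_{n=1}^N|2\sin(\pi n\al)|$. For every positive non-decreasing $\psi$ and almost every $\al$, we determine the upper density of $\{N:\log P_N(\al)\ge\psi(\log N)\}$ by an integral test. In particular, for $\psi(x)=x/2-tx/\sqrt{20\pi\log\log x}$ with $t\ge0$ it equals $\Phi(t)$, where $\Phi$ is the standard normal distribution function. We also show that $\{N:P_N(\al)\ge\sqrt N\}$ has upper density exactly $1/2$ for every irrational $\al$, and we compute the almost sure lower density of $\{N:|\log P_N(\al)|\ge\psi(\log N)\}$ for every such $\psi$. This sharpens a theorem of Hauke and answers his questions on these densities.
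\end{abstract}

\maketitle

\section{Introduction and statement of results}

The Sudler product of a real number $\al$ is
\[P_N(\al):=\prod_{n=1}^N|2\sin(\pi n\al)|,\qquad N\ge0.\]
Its study goes back to Erd\H os and Szekeres \cite{ES} and to Sudler \cite{Su}; see \cite{AB} for its connection with quantum invariants of knots. We are interested in how often it is large or small. Throughout the paper, $\psi:(0,\infty)\to(0,\infty)$ is an arbitrary non-decreasing function, and
\[A_\psi^\pm:=\{N\ge2:\ \pm\log P_N(\al)\ge\psi(\log N)\}.\]
We write $\ud$ and $\ld$ for upper and lower asymptotic density.

Suppose that $\sum_k1/\psi(k)=\infty$. Lubinsky \cite{Lu} showed that both sets $A_\psi^\pm$ are then infinite for almost every $\al$, and Borda \cite{Bo} showed that their upper densities exceed $0.26$. The strongest result so far is the following; analogues for other Birkhoff sums were obtained by Fr\"uhwirth and Hauke \cite{FH}.

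\medskip
\noindent{\bf Theorem A} (Hauke, \cite[Theorems 1 and 2]{Ha}). {\it If $\sum_k1/\psi(k)=\infty$, then $\ud(A_\psi^-)=1$ and $\ud(A_\psi^+)\ge1/2$ for almost every $\al$. If moreover $\liminf_{k\to\infty}\psi(k)/(k\log k)$ is at least a certain absolute constant, then $\ud(A_\psi^+)=1/2$ for almost every $\al$.}
\medskip

Hauke asked how far the growth condition can be weakened, and specifically whether $\psi(k)\ge k/2$ is enough. He also asked whether $\ud(A_\psi^+)$ jumps from $1/2$ to $1$ at some threshold function or takes intermediate values. Our main result gives $\ud(A_\psi^+)$ for every $\psi$. Put
\[h(x):=\max\Big\{0,\ \frac12-\frac{\psi(x)}x\Big\},\qquad
\tau(\psi):=\inf\Big\{s>0:\int_1^\infty\exp\Big(-\frac{s^2}{20\pi h(x)^2}\Big)\frac{\mathrm dx}{x}<\infty\Big\},\]
where the integrand is $0$ if $h(x)=0$, and $\inf\emptyset=\infty$. Let $\Phi$ be the standard normal distribution function, with $\Phi(\infty)=1$.

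\begin{theorem}\label{thm1}
If $\sum_k1/\psi(k)=\infty$, then for almost every $\al$,
\[\ud(A_\psi^+)=\Phi(\tau(\psi)).\]
If $\sum_k1/\psi(k)<\infty$, then $A_\psi^+\cup A_\psi^-$ has density $0$ for almost every $\al$.
\end{theorem}

In particular, for almost every $\al$ and all $t\ge0$,
\begin{equation}\label{profile}
\ud\Big(\Big\{N\ge16:\ \log P_N(\al)\ge\frac{\log N}2-\frac{t\log N}{\sqrt{20\pi\log\log\log N}}\Big\}\Big)=\Phi(t).
\end{equation}
Indeed, here the integral is that of $x^{-1}(\log x)^{-s^2/t^2}$ for $t>0$, and monotonicity in $t$ allows a common exceptional set. Thus there is no jump, and every value between $1/2$ and $1$ occurs. For $t=0$ no exceptional set is needed at all.

\begin{theorem}\label{thm2}
For every irrational $\al$, the set $\{N\ge1:P_N(\al)\ge\sqrt N\}$ has upper density exactly $1/2$.
\end{theorem}

The remaining question in \cite{Ha} asks for which $\psi$ the sets $A_\psi^+$, $A_\psi^-$ or their union have positive lower density. Let
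\[\Lambda(u):=-\int_0^u\log|2\sin(\pi y)|\dd y,\qquad V:=\Lambda(1/6)\approx0.1615.\]
It follows from \cite[Theorem 7]{Bo} that all three lower densities vanish almost surely if $\psi(k)\ge(12V/\pi^2+\eps)k\log k$. We compute them in all cases. For $0\le c\le1/2$, let $0\le u_-\le1/6\le u_+\le1/2$ be the solutions of
\[\Lambda(u_\pm)=\frac{1-2c}{1+2c}\,V,\]
and put $\rho(c):=u_-/u_+$. For $1/2<c\le\infty$ put $\rho(c):=0$.

\begin{theorem}\label{thm3}
Let $c=\limsup_{x\to\infty}\psi(x)/x$. For almost every $\al$ we have
\[\ld(A_\psi^+)=\ld(A_\psi^-)=0,\qquad \ld(A_\psi^+\cup A_\psi^-)=\rho(c).\]
In particular, the union has positive lower density if and only if $c<1/2$, and it has density $1$ if and only if $c=0$.
\end{theorem}

\subsection*{Remarks on Theorems \ref{thm1}--\ref{thm3}}
\begin{itemize}
\item Together with Theorem A, these results give the almost sure upper and lower densities of $A_\psi^+$, $A_\psi^-$ and $A_\psi^+\cup A_\psi^-$ under no hypothesis on $\psi$ other than monotonicity.
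\item By Theorem \ref{thm2}, the bound $\ud(A_\psi^+)\le1/2$ holds for every irrational $\al$ as soon as $\psi(x)\ge x/2$. By \eqref{profile}, the exponent $1/2$ in Theorem \ref{thm2} cannot be lowered.
\item The known pointwise bound in the convergence case is $|\log P_N(\al)|\le\psi(\log N)+O(\log N\log\log N)$, see \cite{Bo}. It does not give the second part of Theorem \ref{thm1}, since convergence of the series is compatible with $\liminf\psi(k)/(k\log k)=0$.
\end{itemize}

\section{Notation and preliminary results}

\subsection{Notation}
The symbols $O$, $o$, $\ll$, $\asymp$ and $\sim$ have their usual meaning, $\|y\|$ is the distance from $y$ to $\mathbb Z$, and $\lambda$ is Lebesgue measure on $\mathbb T=\mathbb R/\mathbb Z$. We take $\al\in(0,1)$ irrational and write
\[f(y):=\log|2\sin(\pi y)|,\qquad W(N):=\log P_N(\al)=\sum_{n=1}^Nf(n\al).\]
The letters $U,U_1,U_2,\dots$ denote independent random variables, uniform on $[0,1]$. The symbol $\Prob$ always refers to such auxiliary randomness, with $\al$ fixed.

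From $f(y)=-\sum_{m\ge1}\cos(2\pi my)/m$ we get
\[\Lambda(u)=\sum_{j\ge1}\frac{\sin(2\pi ju)}{2\pi j^2},\qquad v^2:=\int_0^1\Lambda(u)^2\dd u=\frac{\pi^2}{720}\quad(v>0).\]
The function $\Lambda$ is odd and $1$-periodic, so $\Lambda(U)$ is symmetric. It is H\"older continuous with exponent $1/2$, because $f\in L^2(\mathbb T)$. On $[0,1/2]$ it is strictly concave, vanishes at both endpoints, and has its maximum $V$ at $1/6$.

We use the large sieve in the following form (see \cite{Mo}). If the points $y_m\in\mathbb T$ have mutual distances at least $\Delta$, then
\begin{equation}\label{sieve}
\sum_{N=1}^M\Big|\sum_mb_me^{2\pi iNy_m}\Big|^2\le(M+\Delta^{-1})\sum_m|b_m|^2.
\end{equation}

\subsection{Continued fractions}
Let $\al=[0;a_1,a_2,\dots]$ have convergents $p_k/q_k$, and put $\delta_k:=(-1)^k(q_k\al-p_k)$. We freely use the standard inequalities $q_{k+2}\ge2q_k$ and
\[\frac1{2q_{k+1}}\le\delta_k\le\frac1{q_{k+1}},\qquad a_{k+1}\le\frac1{q_k\delta_k}\le a_{k+1}+2,\qquad \|n\al\|\ge\frac1{2q_k}\quad(0<n<q_k).\]
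Let $E_k:=1+\log\max_{\ell\le k}a_\ell$. For $k\ge1$ and $0\le N<q_k$ we have, with absolute implied constants,
\begin{gather}
W(N)+W(q_k-1-N)=\log q_k+O(E_k),\label{reflection}\\
\Big|\sum_{n=1}^N\cot(\pi np_k/q_k)\Big|\ll q_kE_k.\label{cot}
\end{gather}
The first is the reflection principle \cite[Propositions 2 and 3]{AB}. The second is Lubinsky's bound \cite[Theorem 4.1]{Lu}, in the rational form given in \cite[Section 2.2]{AB}.

\subsection*{Metrical results}
Let $\mu$ be the Gauss measure. It is equivalent to $\lambda$, the sequence $(a_k)$ is stationary under $\mu$, and $\mu(a_1=n)=(1+O(1/n))/(n^2\log2)$. Hence, for $y>0$,
\begin{equation}\label{tail}
\int\min\{1,a_k^2/y^2\}\dd\mu\ll\frac1y,\qquad \mu\Big(\sum_{k\le K}a_k^2>y^2\Big)\ll\frac Ky.
\end{equation}
We need the following classical facts; see \cite{IK} for the first two.
\begin{itemize}
\item (Mixing.) There is $\vartheta\in(0,1)$ such that, if $n\ge1$, the event $\mathcal A$ depends on $a_1,\dots,a_k$, and the event $\mathcal B$ depends on $a_{k+n},a_{k+n+1},\dots$, then
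\begin{equation}\label{mix}
\mu(\mathcal A\cap\mathcal B)\asymp\mu(\mathcal A)\mu(\mathcal B),\qquad \mu(\mathcal A\cap\mathcal B)=(1+O(\vartheta^n))\mu(\mathcal A)\mu(\mathcal B).
\end{equation}
\item (Bernstein; Khintchine and L\'evy.) For almost every $\al$,
\begin{equation}\label{levy}
a_k\ll_\al k^2,\qquad \log q_k\sim\gamma k,\qquad\text{where }\gamma:=\frac{\pi^2}{12\log2}>1.
\end{equation}
\item (Diamond and Vaaler \cite{DV}.) For almost every $\al$,
\begin{equation}\label{dv}
\sum_{k\le K}a_k-\max_{k\le K}a_k\sim\frac{K\log K}{\log2}.
\end{equation}
\end{itemize}

We also need a variant of the second Borel--Cantelli lemma.

\begin{lem}\label{bc}
Let $K_0<K_1<\cdots$. Suppose that the event $\mathcal A_n$ depends on the $a_k$ with $K_{n-1}<k\le K_n$, and the event $\mathcal B_n$ on those with $k\le K_{n-1}$. If $\sum_n\mu(\mathcal A_n)=\infty$ and $\mu(\mathcal B_n)\to1$, then almost every $\al$ lies in infinitely many $\mathcal A_n\cap\mathcal B_n$.
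\end{lem}

\begin{proof}
Fix $n_0<n_1$, and let $\mathcal C_n$ be the event that $n$ is the largest index in $[n_0,n_1]$ for which $\mathcal A_n$ occurs. By \eqref{mix}, there is an absolute $\kappa>0$ such that the complement of $\bigcup_n\mathcal C_n$ has measure at most $\prod_{n=n_0}^{n_1}(1-\kappa\mu(\mathcal A_n))$. This tends to $0$ as $n_1\to\infty$. Also $\mu(\mathcal C_n\setminus\mathcal B_n)\ll\mu(\mathcal C_n)\mu(\mathcal B_n^c)$ by \eqref{mix}. Since the $\mathcal C_n$ are disjoint,
\[\mu\Big(\bigcup_{n\ge n_0}(\mathcal A_n\cap\mathcal B_n)\Big)\ge1-O\Big(\sup_{n\ge n_0}\mu(\mathcal B_n^c)\Big).\]
Now let $n_0\to\infty$.
\end{proof}

\section{Heuristic behind the proofs}

Let $q_{K-1}\le M<q_K$ and $x=\log M$, and choose $N\le M$ at random. The approximation of $W(N)$ in \cite{Ha} has an error of order $x\log x$, which is the reason for the growth condition in Theorem A. We show that, with high probability and with an error of at most $x^{9/10}$,
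\[W(N)\approx\frac x2-a_{k^*}\Lambda(\theta U_{k^*})-\sum_{k\le K,\ k\ne k^*}a_k\Lambda(U_k).\]
Here $a_{k^*}$ is the last large partial quotient, whose period may not be completed by time $M$. We start from the Fourier expansion used by Borda \cite{Bo}. A reduction to resonant harmonics with independent phases was carried out earlier, for the sawtooth function and random $\al$, by Dolgopyat and Sarig \cite{DS}. We need a version that holds almost surely for all large $M$, since rare values of $M$ decide the densities.

The sum over $k\ne k^*$ is symmetric, and the incomplete period can only bias $W(N)$ downwards. So a level below $x/2$ is exceeded most often when $\sigma^2=v^2\sum_{k\le K}a_k^2$ is unusually small. The measure of the event $\sigma\le\eps x$ is roughly $\exp(-1/(20\pi\eps^2))$, in agreement with the L\'evy limit law in \cite[Theorem 9]{Bo}. On this event, typically no single partial quotient dominates, and $W(N)$ is nearly Gaussian. The Borel--Cantelli lemmas then lead to Theorem \ref{thm1}, much as in the lower class tests for stable subordinators \cite{Br}.

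For Theorem \ref{thm3} we have to make $|W(N)|<cx$ as likely as possible. The best configuration turns out to be a single large partial quotient with $\theta=u_+$. Theorem \ref{thm2} uses a different argument: we cut $[0,M)$ into intervals on which a one-sided reflection principle holds, and show that $W(N)$ is rarely close to $x/2$.

\section{Proof of the theorems}

\subsection{Preparatory results}

For a large integer $M$, let $x=\log M$ and define $K$ by $q_{K-1}\le M<q_K$. Let $k^*$ be the largest $k\le K$ with $a_k\ge x^{3/4}$, or $k^*=K$ if there is none. Put $\theta:=M\delta_{k^*-1}$ and
\[X_M:=a_{k^*}\Lambda(\theta U_{k^*})+\sum_{k\le K,\ k\ne k^*}a_k\Lambda(U_k).\]

\begin{proposition}\label{model}
For almost every $\al$ the following holds. For each large $M$, one can define $U_1,\dots,U_K$ and a uniformly distributed $N\in\{1,\dots,M\}$ on one probability space so that
\[\Prob\big(|W(N)-x/2+X_M|>x^{9/10}\big)\to0\qquad(M\to\infty).\]
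\end{proposition}

\begin{proof}
Implied constants may depend on $\al$. Put $R=\lfloor Mx^4\rfloor$ and $T=x^{3/4}$. By \eqref{levy}, we have $\|m\al\|\gg1/(m\log^2(2m))$, and every $k$ with $q_{k-1}\le R$ satisfies $k\le x$. Call such a $k$ \emph{large} if $a_k\ge T$, and \emph{small} otherwise. By \eqref{dv},
\begin{equation}\label{smallk}
\sum_{k\text{ small}}a_k^2\ll Tx\log x.
\end{equation}
By \eqref{mix}, the event that there are $k<k'\le2^{n+1}$ with $k'-k\le2^{(n+1)/4}$ and $a_k,a_{k'}\ge2^{3n/4}$ has measure $O(2^{-n/4})$. So by the Borel--Cantelli lemma we may assume that distinct large indices differ by at least $x^{1/4}$. In particular, there are $O(T)$ of them. By \eqref{levy}, each of them is $\gg x^{3/8}$.

\smallskip\noindent\emph{Step 1: Fourier expansion.}
Truncating the Fourier series of $f(y)$ at $R$ causes an error $O(1/(R\|y\|))$. The points $n\al$, $0\le n\le M$, have mutual distances $\gg1/(Mx^2)$, so $\sum_{n=1}^M\|n\al\|^{-1}\ll Mx^3$. Therefore, for $1\le N\le M$,
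\begin{equation}\label{fourier}
W(N)=\frac x2-\sum_{m\le R}D_m(N)+O(\log x),\qquad D_m(N):=\frac{\sin(\pi(2N+1)m\al)}{2m\sin(\pi m\al)}.
\end{equation}
Put $c_m:=1/(m\|m\al\|)$. Then $D_m(N)$ is a linear combination of $e^{\pm2\pi iNm\al}$ with coefficients $O(c_m)$. Split the integers in $[q_{k-1},q_k)$ into
\[\mathcal R_k:=\{jq_{k-1}:1\le j\le a_k/4\}\]
and its complement $\mathcal N_k$. For $m=jq_{k-1}\in\mathcal R_k$ we have $\|m\al\|=j\delta_{k-1}$ and $c_m\asymp a_k/j^2$. We claim that $c_m\ll1$ on $\mathcal N_k$, and that
\begin{equation}\label{count}
\#\{m\in\mathcal N_k:c_m\ge1/y\}\ll y\log(2a_k)\qquad(y>0).
\end{equation}
Write $q=q_{k-1}$. For $1\le j\le a_k/4$, the points $m\al$ with $jq<m<(j+1)q$ have mutual distances at least $1/(2q)$, and $\|m\al\|\ge1/(2q)-j\delta_{k-1}\ge1/(4q)$. So $O(y/j)$ of them satisfy $\|m\al\|\le y/m$. The remaining $m\in\mathcal N_k$ exceed $q_k/8$, and their points have distance at least $1/(2q_k)$ from each other and from $0$. They contribute $O(y)$, and the claim follows. Dyadic summation of \eqref{count} gives, for $k\le x$ and $z>0$,
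\begin{equation}\label{dyadic}
\sum_{m\in\mathcal N_k,\ c_m\le z}c_m^2\ll z\log x,\qquad \sum_{m\in\mathcal N_k,\ c_m\ge x^{-6}}c_m\ll\log^2x.
\end{equation}

\smallskip\noindent\emph{Step 2: the non-resonant terms.}
Consider the $m\le R$ that lie in no $\mathcal R_k$ with $k$ large. We divide them into three classes.
\begin{itemize}
\item For $m\le M/x^2$, apply \eqref{sieve} with $\Delta\gg1/M$. By \eqref{smallk} and \eqref{dyadic}, the sum of these $D_m(N)$ has mean square $O(Tx\log x)$ over $N\le M$.
\item The range $M/x^2<m\le R$ meets only $O(\log x)$ intervals $[q_{k-1},q_k)$. The terms in this range with $c_m\ge x^{-6}$ therefore contribute $O(T\log x)$ for every $N$.
\item The other terms in this range lie in the sets $\mathcal N_k$, since $c_m\gg x^{-2}$ on $\mathcal R_k$. They satisfy $\sum c_m^2\ll x^{-6}\log^2x$. By \eqref{sieve} with $\Delta\gg1/(Mx^6)$, their sum has mean square $O(\log^2x)$.
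\end{itemize}
By Chebyshev's inequality, these terms together are $o(x^{9/10})$ for all but $o(M)$ values of $N\le M$.

\smallskip\noindent\emph{Step 3: the resonant terms.}
Let $k$ be large. If $k>K$, then $q_{k-1}>M$ and $|D_{jq_{k-1}}(N)|\le2/j$, so $\mathcal R_k$ contributes $O(\log x)$ to \eqref{fourier}. If $k\le K$, then $\mathcal R_k\subset[1,R]$, and for $j\le a_k/4$,
\[\frac1{2jq_{k-1}\sin(\pi j\delta_{k-1})}=\frac{a_k+O(1)}{2\pi j^2}+O(\delta_{k-1}).\]
Hence the terms not treated in Step 2 add up to
\begin{equation}\label{resonant}
\sum_{k\le K,\ k\text{ large}}a_k\Lambda\big((N+\tfrac12)\delta_{k-1}\big)+O(T\log x).
\end{equation}

\smallskip\noindent\emph{Step 4: independence.}
By \eqref{smallk}, the small indices contribute $o(x^{9/10})$ to $X_M$ with probability $1-o(1)$. We choose their $U_k$ independently of everything else. If no $k\le K$ is large, we are done. Otherwise let $k_1<\dots<k_r=k^*$ be the large indices up to $K$, and put $\beta_i=\delta_{k_i-1}$. Their size and separation imply
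\[\beta_1\le x^{-10},\qquad \beta_{i+1}/\beta_i\le x^{-10}\quad\text{and}\quad M\beta_i\ge x^{10}\quad(1\le i<r).\]
Let $U,\xi_1,\dots,\xi_{r-1}$ be independent and uniform on $[0,1]$. Put
\[t:=MU+\sum_{j<r}\frac{\xi_j}{\beta_j},\qquad U_{k_r}:=U,\qquad U_{k_i}:=\beta_i\Big(MU+\sum_{i\le j<r}\frac{\xi_j}{\beta_j}\Big)\bmod1\quad(i<r).\]
Given $U$ and the $\xi_j$ with $j>i$, the variable $U_{k_i}$ is uniform. So $U_{k_1},\dots,U_{k_r}$ are independent and uniform. Moreover $t\beta_i\equiv U_{k_i}+O(x^{-10})\pmod1$ for $i<r$, and $t\beta_r=\theta U_{k_r}+O(x^{-10})$.

Since $\sum_{j<r}1/\beta_j=o(M)$, the law of $t$ has total variation distance $o(1)$ from the uniform law on $[0,M]$. After enlarging the probability space, there is thus a uniform $N\in\{1,\dots,M\}$ with $N=\lceil t\rceil$ with probability $1-o(1)$. On this event, H\"older continuity shows that the sum in \eqref{resonant} differs from the corresponding part of $X_M$ by $O(x\cdot x^2\cdot x^{-5})$.
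\end{proof}

Next we estimate how likely it is that $\sum a_k^2$ is unusually small. Put $c_0:=\pi/(4\log^22)$, and note that
\begin{equation}\label{constant}
\frac{c_0v^2}{\gamma^2}=\frac1{20\pi}.
\end{equation}

\begin{lem}\label{smalldev}
Let $B=\eps^{3/2}K$. As $\eps\to0$ and $\eps^2\log K\to\infty$, we have
\begin{align}
\mu\Big(\sum_{k\le K,\ a_k\le B}a_k^2\le\eps^2K^2\Big)&\le\exp\big(-(c_0+o(1))\eps^{-2}\big),\label{sd1}\\
\mu\Big(\sum_{k\le K}a_k^2\le\eps^2K^2,\ \max_{k\le K}a_k\le B\Big)&\ge\exp\big(-(c_0+o(1))\eps^{-2}\big).\label{sd2}
\end{align}
In particular, $\liminf_{K\to\infty}\mu(\sum_{k\le K}a_k^2\le\eps^2K^2)>0$ for each fixed $\eps>0$.
\end{lem}

\begin{proof}
We first show that, for any $g:\mathbb N\to[0,1]$ and $m:=K\int g(a_1)\dd\mu$,
\begin{equation}\label{poisson}
\int\prod_{k\le K}(1-g(a_k))\dd\mu=e^{-m}+O\big((1+m)^2K^{-1/4}\big).
\end{equation}
Choose $n$ blocks of $L=\lfloor K^{1/2}\rfloor$ consecutive indices in $[1,K]$, separated by gaps of length $\lfloor K^{1/4}\rfloor$, with $nL=K+O(K^{3/4})$. Omitting the other indices changes the integral by $O(mK^{-1/4})$. By \eqref{mix}, treating the blocks as independent causes an error $O(K^{-1})$. By the Bonferroni inequalities and \eqref{mix}, the integral for one block is
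\[1-Lm/K+O(m^2/K)=e^{-Lm/K}+O(m^2/K).\]
Taking the $n$-th power gives \eqref{poisson}.

Put $\Sigma:=(\eps K)^{-2}\sum_{k\le K,\,a_k\le B}a_k^2$ and $\Omega:=\{\max_{k\le K}a_k\le B\}$. Fix $t>0$ and let $y=\eps^2K$. Take $g(a)=1-e^{-ta^2/y^2}$ for $a\le B$, and either $g=0$ or $g=1$ on $(B,\infty)$. Since $y\to\infty$ and $B/y\to\infty$, both choices give
\[m\sim\frac K{y\log2}\int_0^\infty\frac{1-e^{-tu^2}}{u^2}\dd u=\frac{2\sqrt{c_0t}}{\eps^2}=o(\log K).\]
Thus the error in \eqref{poisson} is negligible, and both
\begin{equation}\label{laplace}
\int e^{-t\Sigma/\eps^2}\dd\mu\quad\text{and}\quad\int_\Omega e^{-t\Sigma/\eps^2}\dd\mu\quad\text{equal}\quad\exp\big(-(2\sqrt{c_0t}+o(1))\eps^{-2}\big).
\end{equation}
Markov's inequality with $t=c_0$ gives \eqref{sd1}.

For \eqref{sd2} we use Cram\'er's change of measure. Fix $t>c_0$, and let $\tilde\mu$ be the probability measure on $\Omega$ proportional to $e^{-t\Sigma/\eps^2}\dd\mu$. Put $z=\sqrt{c_0/t}<1$. For fixed small $\zeta>0$, \eqref{laplace} gives
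\[\int e^{\pm\zeta(\Sigma-z)/\eps^2}\dd\tilde\mu=\exp\big((O_t(\zeta^2)+o(1))\eps^{-2}\big).\]
By Markov's inequality, $\Sigma\to z$ in $\tilde\mu$-probability. Hence
\[\mu(\Omega\cap\{\Sigma\le1\})\ge\exp\big((tz-2\sqrt{c_0t}+o(1))\eps^{-2}\big)=\exp\big(-(\sqrt{c_0t}+o(1))\eps^{-2}\big).\]
Letting $t\downarrow c_0$ proves \eqref{sd2}. The last assertion follows for all sufficiently small $\eps$, and then for all $\eps$ by monotonicity.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Write $\omega_s(y):=\exp(-s^2/(20\pi y^2))$ and $\omega_s(0):=0$. By \eqref{constant},
\begin{equation}\label{match}
\exp(-c_0/\eps^2)=\omega_s(y)\qquad\text{if }\eps=\frac{\gamma y}{vs}.
\end{equation}
We will use that $\log N\ge x-\sqrt x$ for all but $o(M)$ integers $N\le M$, and that almost surely $K\sim x/\gamma$. Auxiliary parameters are restricted to countable dense sets, so that only countably many null sets are discarded.

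\subsubsection*{The convergence case}
If $\sum1/\psi(k)<\infty$, then $\psi(k)/k\to\infty$. By \eqref{tail}, the series $\sum\min\{1,a_k^2/\psi(k)^2\}$ converges almost surely, and hence so does $\sum a_k^2/\psi(k)^2$. Kronecker's lemma gives $\sum_{k\le K}a_k^2=o(\psi(K)^2)$. So $X_M/\psi(K)\to0$ in probability, and by Proposition \ref{model} the same holds for $W(N)/\psi(K)$. Since $K\le x-\sqrt x$ for large $M$, the set $A_\psi^+\cup A_\psi^-$ has density $0$.

\subsubsection*{The upper bound in the divergence case}
We may assume $\tau(\psi)<\infty$. Fix $s>\tau(\psi)$ and $0<\eta<1/2$, and put
\[s_1=\frac s{(1-\eta)^2},\qquad s_2=\frac s{(1-\eta)^3},\qquad x_j=(1+\eta)^j,\qquad h_j=\max\Big\{j^{-1/4},\sup_{[x_j,x_{j+1}]}h\Big\}.\]
Let $z\in[x_j,x_{j+1}]$ with $h(z)>0$. For $z/(1+\eta h(z))\le y\le z$, monotonicity gives $\psi(y)/y\le(\frac12-h(z))(1+\eta h(z))$, and so $h(y)\ge(1-\eta)h(z)$. Consequently
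\[\int_{x_{j-1}}^{x_{j+1}}\omega_s(h(y))\frac{\mathrm dy}y\ge\log(1+\eta h(z))\,\omega_{s/(1-\eta)}(h(z))\gg_{s,\eta}\omega_{s_1}(h(z)).\]
It follows that $\sum_j\omega_{s_1}(h_j)<\infty$, and in particular $h_j\to0$. Put
\[K_j=\lfloor(1-\eta)x_j/\gamma\rfloor,\qquad \eps_j=\frac{\gamma h_j}{vs_2},\qquad B_j=\eps_j^{3/2}K_j.\]
Then $\eps_j^2\log K_j\gg j^{1/2}$. By \eqref{sd1}, \eqref{match} and the Borel--Cantelli lemma, almost surely
\begin{equation}\label{varlower}
\sum_{k\le K_j,\ a_k\le B_j}a_k^2>\eps_j^2K_j^2\qquad\text{for all large }j.
\end{equation}

Given a large $M$, choose $j$ with $x-\sqrt x\in[x_j,x_{j+1})$. Then $K_j\le K$ and $\psi(x-\sqrt x)\ge x/2-\sqrt x-h_jx_{j+1}$. Proposition \ref{model} gives
\[\frac{\#(A_\psi^+\cap[1,M])}M\le\Prob(X_M\le D)+o(1),\qquad D:=h_jx_{j+1}+2x^{9/10}\sim(1+\eta)h_jx_j.\]
Write $\theta=n+\phi$ with $n\in\mathbb Z$ and $0\le\phi<1$. On $[n,n+\min\{\phi,1-\phi\}]$ we have $\Lambda\ge0$. The rest of $[0,\theta]$ consists of full periods and possibly an interval centred at $n+1/2$. Replacing $\Lambda$ by $0$ on the first interval, we see that $\Lambda(\theta U_{k^*})$ is bounded below by a symmetrically distributed function of $U_{k^*}$. Therefore $X_M\ge Y_0+Y_1$, where
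\[Y_0:=\sum_{k\le K_j,\ a_k\le B_j,\ k\ne k^*}a_k\Lambda(U_k)\]
and $Y_1$ is symmetric and independent of $Y_0$. By \eqref{varlower}, the standard deviation $\sigma$ of $Y_0$ satisfies
\[\sigma\ge v\sqrt{\eps_j^2K_j^2-B_j^2}\sim(1-\eta)h_jx_j/s_2.\]
Since $B_j=o(\sigma)$, the Berry--Esseen inequality shows that the distribution function of $Y_0/\sigma$ tends uniformly to $\Phi$. For $d\ge0$ and real $y$ we have $\Phi(d+y)+\Phi(d-y)\le2\Phi(d)$. Conditioning on $|Y_1|$ thus gives
\[\Prob(X_M\le D)\le\Phi(D/\sigma)+o(1)\le\Phi\Big(\frac{1+\eta}{1-\eta}s_2\Big)+o(1).\]
Letting $\eta\to0$ and $s\downarrow\tau(\psi)$ proves $\ud(A_\psi^+)\le\Phi(\tau(\psi))$.

\subsubsection*{The lower bound in the divergence case}
If $\tau(\psi)=0$, this is part of Theorem A. Otherwise fix $0<s<s_1<s_2<\tau(\psi)$ and $\eta>0$. The integral defining $\tau(\psi)$ diverges at $s_2$, so we can choose $x_j\in[e^j,e^{j+1}]$ with $\sum_j\omega_{s_2}(h(x_j))=\infty$. There are a set $J\subset\mathbb N$ and numbers $h_j$, $j\in J$, such that
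\[j^{-1/4}\le h_j\le h(x_j),\qquad h_j\to0,\qquad\sum_{j\in J}\omega_{s_2}(h_j)=\infty.\]
Indeed, if $h(x_j)\to0$, take $h_j=h(x_j)$ and discard the $j$ with $h_j<j^{-1/4}$. Otherwise $h(x_j)$ is bounded away from $0$ along a sequence $j_1<j_2<\cdots$, and we take $h_{j_n}=(\log n)^{-1/4}$ for large $n$.

We now thin out $J$. Go through its elements $i$ in order of decreasing $h_i$, and keep $i$ unless $|i-j|<1/h_i$ for some $j$ kept earlier. Distinct elements $i,j$ of the resulting set $J'$ satisfy $|i-j|\ge\max\{1/h_i,1/h_j\}$. For every $i\in J$ there is $j\in J'$ with $1/h_i\ge\max\{1/h_j,|i-j|\}$, and then
\[\omega_{s_2}(h_i)\le\omega_{s_1}(h_j)\exp\Big(-\frac{(s_2^2-s_1^2)(i-j)^2}{20\pi}\Big).\]
Summing over $i$ shows that $\sum_{j\in J'}\omega_{s_1}(h_j)=\infty$.

For $j\in J'$, put $K_j=\lceil(1+\eta)x_j/\gamma\rceil$, $\eps_j=\gamma h_j/(vs)$ and $B_j=\eps_j^{3/2}K_j$. Let $i$ be the predecessor of $j$ in $J'$, so that $K_i\ll e^{-1/h_j}K_j$. Consider the events
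\[\mathcal A_j=\Big\{\sum_{K_i<k\le K_j}a_k^2\le\eps_j^2K_j^2,\ \max_{K_i<k\le K_j}a_k\le B_j\Big\},\qquad \mathcal B_j=\Big\{\sum_{k\le K_i}a_k^2\le B_j^2\Big\}.\]
By \eqref{sd2} and \eqref{match}, $\mu(\mathcal A_j)\ge\omega_{s_1}(h_j)$ for large $j$. By \eqref{tail}, $\mu(\mathcal B_j^c)\ll e^{-1/h_j}\eps_j^{-3/2}\to0$. So by Lemma \ref{bc}, almost every $\al$ lies in infinitely many $\mathcal A_j\cap\mathcal B_j$.

For these $j$, take $M=\lfloor e^{x_j}\rfloor$. Then $K\le K_j$ for large $j$, and $\psi(\log N)\le x_j/2-h_jx_j$ for $2\le N\le M$. Proposition \ref{model} gives
\[\frac{\#(A_\psi^+\cap[1,M])}M\ge\Prob\big(X_M\le h_jx_j-2x_j^{9/10}\big)-o(1).\]
All summands of $X_M/(h_jx_j)$ are uniformly $O(\eps_j^{1/2})$. Those with $k\ne k^*$ are independent and centred, and their total variance is at most
\[\frac{v^2(\eps_j^2K_j^2+B_j^2)}{h_j^2x_j^2}=\frac{(1+\eta)^2}{s^2}+o(1).\]
By Lindeberg's theorem, every subsequential limit law of $X_M/(h_jx_j)$ is a centred, possibly degenerate, normal law with standard deviation at most $(1+\eta)/s$. Since $x_j^{9/10}=o(h_jx_j)$, we get $\ud(A_\psi^+)\ge\Phi(s/(1+\eta))$. Letting $\eta\to0$ and $s\uparrow\tau(\psi)$ completes the proof.\qed

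\subsection{Proof of Theorem \ref{thm2}}
In this subsection $\al$ is any irrational. The first lemma extends the argument behind the transfer principle \cite[Proposition 3]{AB} from $N<q_k$ to $N\le q_{k+1}/2$.

\begin{lem}\label{onescale}
Let $k,j\ge1$ and $0\le n<q_k$, and suppose that $jq_k+n\le q_{k+1}/2$. Then, with an absolute implied constant,
\[W(jq_k+n)\le W(n)+\tfrac12\log j+O(E_k).\]
\end{lem}

\begin{proof}
Write $p/q=p_k/q_k$, $\al=p/q+\beta$ and $N=jq+n$. Then $q|\beta|=\delta_k$, $N|\beta|\le1/(2q)$ and $jq\delta_k\le1/2$. We claim that
\begin{equation}\label{blocks}
W(jq+n)=\log P_n(p/q)+\sum_{i=1}^jf(iq\delta_k)+O(E_k),
\end{equation}
also when $j=0$. For $r\le N$ with $q\nmid r$, put $y_r=rp/q$ and write
\[f(r\al)=f(y_r)+r\beta f'(y_r)+Q(y_r,r\beta),\qquad Q(y,t):=f(y+t)-f(y)-tf'(y).\]
The sum of $f'(y_r)=\pi\cot(\pi y_r)$ over the non-zero residues modulo $q$ vanishes. So by \eqref{cot}, all its partial sums are $O(qE_k)$. By partial summation, the linear terms contribute $O(N|\beta|qE_k)=O(E_k)$.

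For $|t|\le1/(2q)$, both $|Q(y_r,t)|$ and $q^{-1}|\partial_tQ(y_r,t)|$ are $O(q^{-2}\|y_r\|^{-2})$, and this bound sums to $O(1)$ over the non-zero residues. Thus the terms $Q$ with $jq<r\le N$ contribute $O(1)$. In the block $(i-1)q<r<iq$, replacing $Q(y_r,r\beta)$ by $Q(y_r,iq\beta)$ costs $O(q\delta_k)$, which is $O(1)$ in total over $i\le j$. Finally,
\[f(iq\al)+\sum_{(i-1)q<r<iq}\big(f(y_r)+Q(y_r,iq\beta)\big)=\sum_{r=0}^{q-1}f\Big(\frac rq+iq\beta\Big)=f(iq^2\beta)=f(iq\delta_k).\]
This proves \eqref{blocks}. Subtract the case $j=0$. Since $f$ increases on $(0,1/2]$,
\[\sum_{i=1}^jf(iq\delta_k)\le\sum_{i=1}^jf\Big(\frac i{2j}\Big)=\frac12\log(4j),\]
and the lemma follows.
\end{proof}

For large $M$, put $a(M):=\max\{a_\ell:\ell\ge1,\ q_\ell\le2M\}$ and $E(M):=1+\log a(M)$.

\begin{lem}\label{anti}
For every fixed $D\ge1$, the set
\[\mathcal Z:=\{0\le N<M:\ |W(N)-\tfrac12\log M|\le DE(M)\}\]
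has $o(M)$ elements as $M\to\infty$.
\end{lem}

\begin{proof}
Let $S_n(y):=\sum_{r=1}^nf(y+r\al)$, so that $W(N+n)-W(N)=S_n(N\al)$. For $q=q_\ell$, the function $S_q$ has $q$ singularities on $\mathbb T$, with mutual distances at least $1/(2q)$. Every point of $\mathbb T$ is within $2/q$ of one of them. As $f''(y)\le-\|y\|^{-2}$, we get
\begin{equation}\label{concave}
S_q''\le-q^2/4\qquad\text{between consecutive singularities.}
\end{equation}

\smallskip\noindent\emph{Case 1: the partial quotients are unbounded.}
Then $a:=a(M)\to\infty$. Write $a=a_{\ell+1}$ with $q_{\ell+1}\le2M$, and let $q=q_\ell$. Since $aq\le2M$, we can cover the integers in $[0,M)$ by at most $3M/a$ progressions $\{N_0+jq:0\le j<a\}$ with $N_0\ge0$. Fix one, and put $F(j)=W(N_0+jq)$. Then
\[F(j+1)-F(j)=S_q\big(N_0\al+(-1)^\ell j\delta_\ell\big).\]
The arguments on the right lie in an arc of length at most $1/q$, which contains at most three singularities. By \eqref{concave}, the range of $j$ therefore splits into at most four intervals, within each of which the third differences of $F$ are at most $-q^2\delta_\ell^2/4\le-1/(36a^2)$.

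A third divided difference at integer nodes is a convex combination of third divided differences at consecutive integers. So within such an interval it is at most $-1/(216a^2)$. If $3d+1$ values of $j$ in the interval give elements of $\mathcal Z$, we can choose four of them at mutual distances at least $d$. The divided difference at these four nodes has modulus at most $4DE(M)/d^3$. Hence $d\ll(DE(M)a^2)^{1/3}$, and
\[\#\mathcal Z\ll M\big(DE(M)/a\big)^{1/3}=o(M).\]

\smallskip\noindent\emph{Case 2: the partial quotients are bounded.}
Fix $D'$ with $2DE(M)\le D'$ for all large $M$. We use the classical relation between concentration of a cocycle and coboundaries (compare \cite{MS}). The map $(y,z)\mapsto(y+\al,z+f(y+\al))$ preserves Lebesgue measure on $\mathbb T\times\mathbb R$. We claim that it has no invariant set of finite positive measure.

Suppose there is such a set. By ergodicity of the rotation, almost all its vertical fibres have the same finite positive measure. The smallest median $g(y)$ of the fibre over $y$ is measurable and satisfies $g(y+\al)=g(y)+f(y+\al)$ almost everywhere. Hence $S_{q_\ell}(y)=g(y+q_\ell\al)-g(y)\to0$ in measure. But \eqref{concave}, applied on each of the $q_\ell$ arcs, gives $\lambda(|S_{q_\ell}|\le\eps)\ll\sqrt\eps$ uniformly in $\ell$. This is a contradiction.

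So there is no non-zero invariant function in $L^2(\mathbb T\times\mathbb R)$. Von Neumann's ergodic theorem, applied to the indicator of $\mathbb T\times[-D',D']$, gives
\begin{equation}\label{neumann}
\frac1R\sum_{n=0}^{R-1}\lambda(|S_n|\le D')\to0\qquad(R\to\infty).
\end{equation}
Cut $[0,M)$ into $\lceil M/R\rceil$ intervals of length at most $R$. Counting pairs of elements of $\mathcal Z$ in the same interval and using the Cauchy--Schwarz inequality, we get
\[(\#\mathcal Z)^2\le2\lceil M/R\rceil\sum_{n=0}^{R-1}\#\{0\le N<M:|S_n(N\al)|\le D'\}.\]
Each set $\{|S_n|\le D'\}$ is a finite union of arcs. By equidistribution, $\limsup_M(\#\mathcal Z/M)^2$ is thus at most twice the left-hand side of \eqref{neumann}. Now let $R\to\infty$.
\end{proof}

We can now prove Theorem \ref{thm2}. Below, $C$ is a large absolute constant.

For the lower bound, take $M=q_k$. By \eqref{reflection}, at least half of the integers $0\le N<M$ satisfy $W(N)\ge\frac12\log M-CE(M)$. By Lemma \ref{anti}, all but $o(M)$ of them satisfy $W(N)\ge\frac12\log M$. So the upper density is at least $1/2$.

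For the upper bound, put $\nu(0,t):=0$ and
\[\nu(L,t):=\#\{0\le N<L:W(N)>\tfrac12\log L+t\}\qquad(L\ge1).\]
Let $q_{K-1}\le M<q_K$ and $E=E(M)$. Starting from $M_K=M$, define $M_k$ for $k=K-1,K-2,\dots,1$ by division with remainder:
\[M_{k+1}':=\min\{M_{k+1},\,q_{k+1}-M_{k+1}\}=b_kq_k+M_k,\qquad0\le M_k<q_k.\]
We claim that, for $t\ge0$,
\begin{equation}\label{recursion}
\nu(M_{k+1},t+CE)\le\frac{M_{k+1}-M_k}2+\nu(M_k,t).
\end{equation}
We may assume $M_{k+1}\ge1$. Call $N$ \emph{high} if $W(N)>\frac12\log M_{k+1}+t+CE$, and split $[0,M_{k+1})$ as follows.
\begin{itemize}
\item If $[M_{k+1}',M_{k+1})$ is non-empty, then $q_{k+1}<2M_{k+1}\le2M$, so $E_{k+1}\le E$. The integers in this interval are permuted by $N\mapsto q_{k+1}-1-N$. By \eqref{reflection}, an integer and its image cannot both be high. So at most half of them are high.
\item Let $0\le j<b_k$ and $0\le n<q_k$. Lemma \ref{onescale} and \eqref{reflection} give
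\[W(jq_k+n)+W(jq_k+q_k-1-n)\le\log((j+1)q_k)+O(E).\]
Since $(j+1)q_k\le M_{k+1}$, at most half of the integers in $[jq_k,(j+1)q_k)$ are high.
\item Let $0\le n<M_k$, and suppose that $b_kq_k+n$ is high. Since $\max\{1,b_k\}M_k\le M_{k+1}$, Lemma \ref{onescale} gives $W(n)>\frac12\log M_k+t$. There are at most $\nu(M_k,t)$ such $n$.
\end{itemize}
This proves \eqref{recursion}. Fix $r\ge1$ and apply it $2r+1$ times. Since $M_{K-2r-1}<q_{K-2r-1}\le2^{-r}M$, we obtain
\[\nu\big(M,(2r+1)CE\big)\le\big(\tfrac12+2^{-r}\big)M.\]
If $2^{-r}M\le N<M$ and $P_N(\al)\ge\sqrt N$, then $W(N)\ge\frac12\log M-r$. By Lemma \ref{anti}, all but $o(M)$ of these $N$ are counted by $\nu(M,(2r+1)CE)$. So the upper density is at most $\frac12+2^{1-r}$, and $r$ was arbitrary.\qed

\subsection{Proof of Theorem \ref{thm3}}
We first solve an extremal problem for random variables of the form $X_M$. For $0\le w\le1$, let $0\le u_-(w)\le1/6\le u_+(w)\le1/2$ solve $\Lambda(u_\pm(w))=(1-w)V$. Put
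\[G(w):=1-\frac{u_-(w)}{u_+(w)}\quad(0\le w\le1),\qquad G(w):=1\quad(w\ge1).\]
Thus $\rho(c)=1-G(4c/(1+2c))$ for finite $c$. Since $\Lambda$ is concave on $[0,1/2]$, the functions $u_-$ and $1/u_+$ are non-negative, decreasing and convex, and hence so is their product. Therefore $G$ is continuous, non-decreasing and concave on $[0,\infty)$, with $G(0)=0$.

As $-\Lambda''(u)=\pi\cot(\pi u)$ decreases, Taylor's formula with integral remainder shows that $(V-\Lambda(u))/(u-\frac16)^2$ decreases on $[0,1/2]$, from $36V$ to $9V$. Consequently,
\begin{equation}\label{Gbounds}
\frac{\sqrt w}6\le\Big|u_\pm(w)-\frac16\Big|\le\frac{\sqrt w}3,\qquad G(w)\ge\frac{2\sqrt w}{1+\sqrt w}\qquad(0\le w\le1).
\end{equation}

\begin{lem}\label{oneterm}
Let $I$ be an interval of length $|I|$.
\begin{itemize}
\item[(i)] If $|I|\le V$, then $\Prob(\Lambda(U)\in I)\le\frac23\sqrt{|I|/V}$.
\item[(ii)] If $\theta>0$ and $m=\max_{[0,\theta]}\Lambda$, then $\Prob(\Lambda(\theta U)\in I)\le G(|I|/m)$.
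\end{itemize}
\end{lem}

\begin{proof}
The density of $\Lambda(U)$ is even, and by concavity it is non-decreasing on $(0,V)$. So for $|I|=wV\le V$,
\begin{equation}\label{fullperiod}
\Prob(\Lambda(U)\in I)\le\Prob\big(\Lambda(U)\ge(1-w)V\big)=u_+(w)-u_-(w).
\end{equation}
Together with \eqref{Gbounds}, this gives (i).

For (ii) we may assume $0<w:=|I|/m<1$, and we write $u_\pm=u_\pm(w)$. If $\theta\ge1/2$, the claim follows from \eqref{fullperiod}, because $\lceil\theta\rceil/\theta\le2\le1/u_+$. If $\theta<1/2$, then $\Lambda(\theta U)$ has a non-decreasing density on $(0,m)$, so we may take $I=[(1-w)m,m]$. For $1/6\le\theta<1/2$, the probability is then $(\min\{\theta,u_+\}-u_-)/\theta\le G(w)$.

Finally let $\theta<1/6$. For $0<u<1/6$ and $s=\sin(\pi u)\in(0,1/2)$,
\[-\frac{u\Lambda''(u)}{\Lambda'(u)}=\frac{\pi u}{\sin(\pi u)}\cdot\frac{\sqrt{1-s^2}}{\log(1/(2s))}.\]
Both factors increase: the logarithmic derivative of the second with respect to $s$ is $1/(s\log(1/(2s)))-s/(1-s^2)\ge2-2/3$. It follows that $\Lambda'(t\theta)/\Lambda'(t/6)$ increases in $t\in(0,1)$, and by integration so does $\Lambda(t\theta)/\Lambda(t/6)$. Comparing $t=6u_-$ with $t=1$ gives $\Lambda(6u_-\theta)\le(1-w)m$. So the probability is at most $1-6u_-\le G(w)$.
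\end{proof}

\begin{lem}\label{symsum}
Let $Y=\sum_{j=1}^nA_j\Lambda(U_j)$ with $A_j>0$. For all $z,d>0$,
\[\Prob(Y\in[z,z+d])\le\sqrt{3d/(4z)}.\]
\end{lem}

\begin{proof}
First let $S$ be any finite sum of independent symmetric variables bounded by $m$ in modulus. We claim that
\begin{equation}\label{levyrefl}
\Prob(S\in[z,z+d])\le\min\Big\{\frac12,\ \frac{d+2m}{2z}\Big\}.
\end{equation}
The first bound is symmetry. For the second, let $0<b\le z$, and reverse the signs of all summands after the first partial sum that is at least $b$. This preserves the law, and that partial sum lies in $[b,b+m]$. Therefore
\[\Prob(S\in[z,z+d])\le\Prob\big(S\in[2b-z-d,\ 2b-z+2m]\big).\]
Integrating over $b\in(0,z]$ proves \eqref{levyrefl}.

Now take $m=V\max_jA_j$. If $d\ge m$, then \eqref{levyrefl} gives the bound $\min\{1/2,3d/(2z)\}\le\sqrt{3d/(4z)}$. If $d<m$, let $Y'$ be $Y$ without a summand having the largest coefficient. By Lemma \ref{oneterm}(i),
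\[\Prob(Y\in[z,z+d])\le\tfrac23\sqrt{d/m}\;\Prob(Y'\in[z-m,z+2m]).\]
Put $r=z/m$. The last probability is at most $1$, and for $r>1$ it is at most $\min\{1/2,5/(2r-2)\}$ by \eqref{levyrefl}. In each of the ranges $r\le1$, $1<r\le6$ and $r>6$ it is thus at most $\sqrt{3/(2r)}$. This gives the bound $\sqrt{2d/(3z)}$.
\end{proof}

\begin{proposition}\label{extremal}
Let $X=A\Lambda(\theta U)+Y$ with $A,\theta>0$ and $Y$ as in Lemma \ref{symsum}. For all $L>0$ and $0<w<1$,
\[\Prob\big(X\in[(1-w)L,L]\big)\le G(w).\]
\end{proposition}

\begin{proof}
Put $I=[(1-w)L,L]$, and scale so that $\xi=A\Lambda(\theta U)$ has maximum $1$. If $L\le1$, condition on $Y$ and apply Lemma \ref{oneterm}(ii).

Let $L>1$ and put $d=1-(1-w)L<w$. Given $|Y|=y$, the probability that $X\in I$ is
\[p(y)=\tfrac12\Prob(\xi\in I+y)+\tfrac12\Prob(\xi\in I-y).\]
If $y\le d$, then $(I\pm y)\cap(-\infty,1]$ has length at most $d\mp y$. By Lemma \ref{oneterm}(ii) and concavity,
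\[p(y)\le\tfrac12G(d-y)+\tfrac12G(d+y)\le G(d)\le G(w).\]
If $y>d$, then the first term of $p(y)$ vanishes, so $p(y)\le\frac12G(wL)$. This is at most $G(w)$ if $L\le2$ or if $G(w)\ge1/2$.

It remains to treat $L>2$ and $G(w)<1/2$. Then \eqref{Gbounds} gives $w<1/9$ and $G(w)\ge\frac32\sqrt w$. This time we condition on $\xi$. We have $X\in I$ if and only if $Y\in[z,z+wL]$, where $z=(1-w)L-\xi\ge7L/18$. By Lemma \ref{symsum}, this has probability at most $\sqrt{27w/14}\le\frac32\sqrt w$.
\end{proof}

We now prove Theorem \ref{thm3}. Apply Theorem A and Theorem \ref{thm1} to the constant function $1$, for which $\tau=\infty$. They show that $\{N:W(N)\le-1\}$ and $\{N:W(N)\ge1\}$ almost surely have upper density $1$. Hence $\ld(A_\psi^+)=\ld(A_\psi^-)=0$. It remains to show that
\[A_\psi^0:=\{N\ge2:|W(N)|<\psi(\log N)\}\]
almost surely has upper density $1-\rho(c)$.

\subsubsection*{The upper bound}
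We may assume $c<1/2$. Fix $c'\in(c,1/2)$. For large $x$ we have $\psi(x)+x^{9/10}\le c'x$. So Propositions \ref{model} and \ref{extremal} give
\[\frac{\#(A_\psi^0\cap[1,M])}M\le\Prob\big(X_M\in[(\tfrac12-c')x,(\tfrac12+c')x]\big)+o(1)\le1-\rho(c')+o(1).\]
Now let $c'\downarrow c$.

\subsubsection*{The lower bound}
We may assume $c>0$. Fix $0<c'<c''<\min\{c,1/2\}$ and a small $\eta>0$. Let $u_\pm$ be the numbers defining $\rho(c')$, and put $A=(\frac12+c')/V>1$. Then
\begin{equation}\label{window}
|\tfrac12-A\Lambda(u)|\le c'\qquad(u_-\le u\le u_+).
\end{equation}
Choose $x_n$ with $x_{n+1}/x_n\to\infty$ and $\psi(x_n)\ge c''x_n$, and put $K_n=\lfloor(1+2\eta)x_n/\gamma\rfloor$. Let $\mathcal A_n$ be the event that some $k$ with $(1+\eta)x_n/\gamma<k\le K_n$ satisfies
\[Ax_n\le a_k\le(A+\eta)x_n,\qquad\sum_{K_{n-1}<i<k}a_i^2\le\eta^2x_n^2.\]
For large $n$, the events belonging to different $k$ are disjoint. Each has measure $\gg_\eta1/x_n$, by \eqref{mix} and the last assertion of Lemma \ref{smalldev}. Hence $\mu(\mathcal A_n)\gg_\eta1$. By \eqref{tail}, the measure of $\mathcal B_n=\{\sum_{i\le K_{n-1}}a_i^2\le\eta^2x_n^2\}$ tends to $1$. By Lemma \ref{bc}, almost every $\al$ lies in infinitely many $\mathcal A_n\cap\mathcal B_n$.

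For such $n$ and the corresponding $k$, take $M=\lfloor u_+/\delta_{k-1}\rfloor$. For large $n$ we have $q_{k-1}\le q_k/7\le M<q_k$. By \eqref{levy},
\[(1+\eta/2)x_n\le x\le(1+3\eta)x_n.\]
It follows that $K=k^*=k$ and $\theta\to u_+$. Also $\psi(\log N)\ge c''x_n$ for all but $o(M)$ integers $N\le M$. By Chebyshev's inequality, the terms of $X_M$ with index less than $k$ have a sum of modulus at most $\sqrt\eta\,x_n$, with probability at least $1-\eta$. So by \eqref{window} and Proposition \ref{model},
\[|W(N)|\le\big(c'+O(\sqrt\eta)\big)x_n<c''x_n\]
for a proportion at least $1-u_-/u_+-\eta-o(1)$ of the integers $N\le M$, provided that $\eta$ is small enough. Hence $\ud(A_\psi^0)\ge1-\rho(c')-\eta$. Letting $\eta\to0$ and then $c'\uparrow\min\{c,1/2\}$ completes the proof.\qed

\begin{thebibliography}{99}

\bibitem{AB} C. Aistleitner and B. Borda, \emph{Quantum invariants of hyperbolic knots and extreme values of trigonometric products}, Math. Z. 302 (2022); arXiv:2006.08578.

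\bibitem{Bo} B. Borda, \emph{On the distribution of Sudler products and Birkhoff sums for the irrational rotation}, Ann. Inst. Fourier 74 (2024), 2013--2075; arXiv:2104.06716. Theorem numbers are those quoted in \cite{Ha}.

\bibitem{Br} L. Breiman, \emph{A delicate law of the iterated logarithm for non-decreasing stable processes}, Ann. Math. Statist. 39 (1968), 1818--1824.

\bibitem{DV} H. G. Diamond and J. D. Vaaler, \emph{Estimates for partial sums of continued fraction partial quotients}, Pacific J. Math. 122 (1986), 73--82.

\bibitem{DS} D. Dolgopyat and O. Sarig, \emph{Quenched and annealed temporal limit theorems for circle rotations}, Ast\'erisque 415 (2020).

\bibitem{ES} P. Erd\H os and G. Szekeres, \emph{On the product $\prod_{k=1}^n(1-z^{a_k})$}, Acad. Serbe Sci. Publ. Inst. Math. 13 (1959), 29--34.

\bibitem{FH} L. Fr\"uhwirth and M. Hauke, \emph{On the metric upper density of Birkhoff sums for irrational rotations}, arXiv:2303.15992.

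\bibitem{Ha} M. Hauke, \emph{Metric density results for the value distribution of Sudler products}, Proc. Amer. Math. Soc. 151 (2023).

\bibitem{IK} M. Iosifescu and C. Kraaikamp, \emph{Metrical Theory of Continued Fractions}, Kluwer, Dordrecht, 2002.

\bibitem{Lu} D. S. Lubinsky, \emph{The size of $(q;q)_n$ for $q$ on the unit circle}, J. Number Theory 76 (1999), 217--247.

\bibitem{Mo} H. L. Montgomery, \emph{The analytic principle of the large sieve}, Bull. Amer. Math. Soc. 84 (1978), 547--567.

\bibitem{MS} C. C. Moore and K. Schmidt, \emph{Coboundaries and homomorphisms for non-singular actions and a problem of H. Helson}, Proc. London Math. Soc. (3) 40 (1980), 443--475.

\bibitem{Su} C. Sudler, Jr., \emph{An estimate for a restricted partition function}, Quart. J. Math. Oxford (2) 15 (1964), 1--10.

\end{thebibliography}

\end{document}
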